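\documentclass[12pt]{article}
\usepackage{a4,amsmath,amsthm,amsfonts}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}
\newtheorem{cl}[thm]{COROLLARY}
\newtheorem{lem}[thm]{LEMMA}
\newtheorem{proposition}[thm]{PROPOSITION}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Ll}{{\mathcal L}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Dd}{{\mathcal D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rperp}{r_\perp}
\newcommand{\x}{{\bf x}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\infspec}{\operatorname{inf\,spec}}

\begin{document}

\title{\bf A short proof of the pseudoconcavity of energy levels in
homogeneous magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Baumgartner and Seiringer: for a
particle in a homogeneous magnetic field and an axially symmetric potential
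that is superharmonic off the axis, the lowest energies at fixed angular
momentum form a pseudoconcave sequence. The trial states are obtained by
applying all three components of the pseudomomentum to an approximate
eigenfunction. No existence, uniqueness, positivity or regularity theorem
for ground states is used, and the potential is never modified. The strict
form of the theorem extends to potentials that are harmonic off the axis,
such as that of the hydrogen atom.
\end{abstract}

\section{Introduction}

We consider a spinless charged particle in a constant magnetic field of
strength $B>0$ along the $z$-axis, and in a real potential $V$ with rotational
symmetry about that axis. The standard example is an electron in the mean
field of a strongly magnetized atom, where one wants to know in which order
the orbitals are filled. With $\x=(x,y,z)$ and $\rperp=\sqrt{x^2+y^2}$, the
Hamiltonian on $\Ll^2(\R^3)$ is
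\begin{equation}
H=H_B+V(\rperp,z),\qquad H_B=-\Delta-BL_z+\frac{B^2}4\rperp^2 .
\end{equation}
Let $\Hh_m$ be the subspace where the angular momentum
$L_z=-i(x\partial_y-y\partial_x)$ equals $m$, and let $H_m$ be the part of $H$
in it. The energies to be compared are
\begin{equation}
E_m=\infspec H_m,\qquad m=0,1,2,\dots
\end{equation}
They need not be eigenvalues. The following is known about their order.

\begin{enumerate}
\item[(i)] Without conditions on $V$, the lowest of them may be some $E_m$
  with $m\neq0$, \cite{LC77,AHS78a}.
\item[(ii)] For the hydrogen atom the lowest is $E_0$, \cite{AHS81}. More
  generally, monotonicity of $V$ in $\rperp$ is inherited by the eigenvalues
  $E_m$, \cite{GS95}.
\item[(iii)] For a nucleus screened by an axially symmetric charge cloud, a
  ground state of $H$ has $m=0$, \cite{BS00a}.
\item[(iv)] If $\Delta V\leq0$ off the axis, the sequence $E_m$ is
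  ``pseudoconcave''. This is the main theorem of Baumgartner and Seiringer in
  \cite{BS00b}.
\end{enumerate}

Our purpose is a simpler proof of (iv). The precise statement is Theorem
\ref{main} below. It has the hypotheses of \cite{BS00b}, except that the strict
inequalities no longer require $\Delta V\not\equiv0$ off the axis.

\begin{rem}[On proving (iv)]
The only earlier proof we know is that of \cite{BS00b}. It starts from a
double commutator of $V$ with ladder operators $a$, $a^\dagger$. This produces
$\Delta V-\partial_z^2V$, in which the second term has no sign. Three further
arguments follow. First, assuming a discrete ground state, one translates each
of its smooth approximants along the axis to a place of least potential
energy, and shows that the translates still converge. Second, the term
$\Delta V$ is controlled by H\"older continuity and positivity of the ground
state, together with Fatou's lemma. Third, the general case is reached by
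adding $\eps(z^2-\rperp^2)$ to $V$, adapting the proof to this potential, which
violates the hypotheses, and letting $\eps\to0$.

From \cite{BS00b} we take the trial states $a\varphi$ and $a^\dagger\varphi$ and
the way their norms enter. What we add is a third trial state,
$\partial_z\varphi$, and it makes all three arguments unnecessary. With it the
full Laplacian of $V$ appears, so we obtain an inequality for \emph{every} test
function $\varphi\in\Hh_m$, and no ground state is needed. The new state stays
in $\Hh_m$, so its energy is at least $E_m$ by definition. Its excess energy
gives strictness, because $\partial_z$ has no eigenvectors.
\end{rem}

The principal application, also from \cite{BS00b}, concerns electrostatic
potentials whose attractive sources all lie on the axis.

\begin{thm}[Finite charges]\label{finite}
Let $V=(\rho-\sigma)*|\x|^{-1}$, where $\rho$ and $\sigma$ are finite
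non-negative Borel measures on $\R^3$, $\rho$ is axially symmetric, and $\sigma$
is carried by the $z$-axis. Then $E_m$ is a non-decreasing concave sequence
with limit $B$. If $\rho(\R^3)<\sigma(\R^3)$, both the increase and the
concavity are strict.
\end{thm}

We deduce this at the end of Section \ref{order}. A quantitative form of the
strict inequalities is added in Section \ref{ext}. The proof of Theorem
\ref{main} uses nothing from that section or from the Appendix.

\section{Ordering in superharmonic potentials}\label{order}

With $A=\frac B2(-y,x,0)$, consider the kinetic momentum and the
``pseudomomentum'' (see \cite{AHS78b}),
\[
\Pi=-i\nabla-A,\qquad K=-i\nabla+A .
\]
All computations with them are made on $\Cc_0^\infty(\R^3)$. We have
$[K_j,\Pi_k]=i(\partial_jA_k+\partial_kA_j)=0$, and
\begin{equation}\label{K}
H_B=\Pi^2,\qquad [K_j,H_B]=0,\qquad K^2=H_B+2BL_z .
\end{equation}
The three operators
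\[
a=\frac{K_x-iK_y}{\sqrt{2B}},\qquad K_z=-i\partial_z,\qquad
a^\dagger=\frac{K_x+iK_y}{\sqrt{2B}}
\]
change the angular momentum by $-1$, $0$ and $+1$, respectively. From
$[\Pi_x,\Pi_y]=iB=-[K_x,K_y]$ we get
\begin{equation}\label{ladder}
aa^\dagger=a^\dagger a+1,\qquad
a^\dagger a=L_z+\frac1{2B}(\Pi_x-i\Pi_y)(\Pi_x+i\Pi_y)\geq L_z .
\end{equation}
Since $A$ is real, there is the product rule
$\partial_j(\bar fg)=\overline{iK_jf}\,g+\bar f\,iK_jg$. Using it twice gives
the pointwise identity, familiar from the proof of Kato's inequality
\cite{K72},
\begin{equation}\label{point}
\sum_j|K_j\varphi|^2=\re\big(\overline{K^2\varphi}\;\varphi\big)
+\tfrac12\Delta|\varphi|^2 .
\end{equation}

As in \cite{BS00b}, we impose the

\medskip
\noindent{\bf Technical condition on $V$}: For each $m$ there are constants
$b_1<1$ and $b_2$ such that
\begin{equation}\label{rel}
\|V\psi\|\leq b_1\|H_B\psi\|+b_2\|\psi\|
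\end{equation}
for all $\psi\in\Hh_m$ in the domain of $H_B$.
\medskip

Taking for $\psi$ a radial cutoff function shows that $V\in\Ll^2_{\rm loc}$. The
space $\Cc_0^\infty(\R^3)$ is a core for $H_B$ (\cite{RS75}, Thm.~X.34), and it
is preserved by the projection onto $\Hh_m$. So by the Kato--Rellich theorem
(\cite{RS75}, Thm.~X.12), $H_m$ is self-adjoint and bounded below, with the core
\[
\Dd_m=\Cc_0^\infty(\R^3)\cap\Hh_m .
\]
On $\Dd_m$ we have $(1-b_1)\|H_B\varphi\|\leq\|H\varphi\|+b_2\|\varphi\|$ and
$\|K_j\varphi\|^2\leq\|\varphi\|\,\|K^2\varphi\|$. Hence, by (\ref{K}),
\begin{equation}\label{graph}
\|K^2\varphi\|+\sum_j\|K_j\varphi\|\leq C_m\big(\|H\varphi\|+\|\varphi\|\big),
\qquad\varphi\in\Dd_m .
\end{equation}

\begin{thm}[Pseudoconcavity]\label{main}
Let $V$ satisfy the technical condition, and let $\Delta V\leq0$ as a
distribution on $\{\rperp>0\}$. For every $m\geq1$ there is a real number
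$t\geq m$ with
\begin{equation}\label{master}
(2t+1)E_m\geq tE_{m-1}+(t+1)E_{m+1}.
\end{equation}
In particular,
\begin{align}
E_m&\geq\min\{E_{m-1},E_{m+1}\},\label{one}\\
E_m&\geq\tfrac12(E_{m-1}+E_{m+1})&&\text{if}\quad E_m\geq E_{m-1},\label{two}\\
E_m&\geq\frac{mE_{m-1}+(m+1)E_{m+1}}{2m+1}&&\text{if}\quad E_m\geq E_{m+1}.
\label{three}
\end{align}
If $E_m$ is a discrete eigenvalue of $H_m$, then (\ref{master})--(\ref{three})
hold with strict inequality.
\end{thm}

\begin{proof}
Write $q(f)=\langle f|(H-E_m)f\rangle$ for $f\in\Cc_0^\infty(\R^3)$, and
$d_m=E_m-E_{m-1}$.

\emph{An inequality for test functions.} Let $\varphi\in\Dd_m$. Then
\begin{equation}\label{super}
\int V\,\Delta|\varphi|^2\leq0 .
\end{equation}
Indeed, take a smooth $\eta\geq0$ that equals $0$ on $[0,1]$ and $1$ on
$[2,\infty)$, and put $g_n=\eta(n\rperp)|\varphi|^2$. By hypothesis
$\int V\Delta g_n\leq0$. Since $m\neq0$, $\varphi$ vanishes on the axis, so
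$|\varphi|^2=O(\rperp^2)$ and $\nabla|\varphi|^2=O(\rperp)$. The functions
$\Delta g_n$ are therefore uniformly bounded, with supports in a fixed compact
set, and (\ref{super}) follows by dominated convergence.

Now multiply (\ref{point}) by $V$, integrate, and use (\ref{super}). Add the
equation
\[
\sum_j\langle K_j\varphi|(H_B-E_m)K_j\varphi\rangle
=\langle K^2\varphi|(H_B-E_m)\varphi\rangle ,
\]
which holds because $K_j$ commutes with $H_B$. The result is
$\sum_jq(K_j\varphi)\leq\re\langle K^2\varphi|(H-E_m)\varphi\rangle$. By the
parallelogram law for $q$, it gives
\begin{equation}\label{key}
B\,q(a\varphi)+B\,q(a^\dagger\varphi)+q(K_z\varphi)
\leq\|K^2\varphi\|\,\|(H-E_m)\varphi\| .
\end{equation}

\emph{Approximate eigenfunctions.} Since $E_m$ lies in the spectrum of $H_m$
and $\Dd_m$ is a core, there are unit vectors $\varphi_k\in\Dd_m$ with
$(H-E_m)\varphi_k\to0$. By (\ref{graph}), the right side of (\ref{key}) tends to
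zero along any such sequence, and the numbers $t_k=\|a\varphi_k\|^2$ are
bounded. Pass to a subsequence with $t_k\to t$. By (\ref{ladder}), $t\geq m$ and
$\|a^\dagger\varphi_k\|^2=t_k+1$. The variational principle in $\Hh_{m-1}$,
$\Hh_{m+1}$ and $\Hh_m$ says that
\[
q(a\varphi_k)\geq-t_kd_m,\qquad q(a^\dagger\varphi_k)\geq(t_k+1)d_{m+1},\qquad
q(K_z\varphi_k)\geq0 .
\]
Therefore
\begin{equation}\label{limit}
t\,d_m-(t+1)d_{m+1}\geq\frac1B\limsup_{k\to\infty}q(K_z\varphi_k)\geq0,
\end{equation}
and this is (\ref{master}).

\emph{Strictness.} Let $E_m$ be a discrete eigenvalue. Its eigenspace $N$ has
finite dimension, and $H_m-E_m\geq\gamma Q$ for some $\gamma>0$, where $Q$
projects onto the orthogonal complement of $N$ in $\Hh_m$. By (\ref{graph}),
$K_z$ is defined on $N$. It cannot map $N$ into itself, since $-i\partial_z$ has
no eigenvector in $\Ll^2(\R^3)$. So $QK_z\psi\neq0$ for some unit vector
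$\psi\in N$. Choose the $\varphi_k$ to converge to $\psi$ in the graph norm of
$H_m$. Then $K_z\varphi_k\to K_z\psi$ by (\ref{graph}), and
\[
q(K_z\varphi_k)\geq\gamma\|QK_z\varphi_k\|^2\longrightarrow
\gamma\|QK_z\psi\|^2>0 .
\]
By (\ref{limit}), the inequality (\ref{master}) is strict.

\emph{The three consequences.} Write (\ref{master}) as
$d_m\geq(1+\frac1t)d_{m+1}$. If $d_m\leq0$, then $d_{m+1}\leq0$, which proves
(\ref{one}). If $d_m\geq0$, then $d_{m+1}\leq\frac t{t+1}d_m\leq d_m$, which is
(\ref{two}). If $d_{m+1}\leq0$, then $d_m\geq(1+\frac1m)d_{m+1}$ because
$t\geq m$, which is (\ref{three}). In each case a strict inequality in
(\ref{master}) gives a strict conclusion.
\end{proof}

\begin{rem}[The sum rule]
For $B=0$ and an exact eigenfunction, the identity behind (\ref{key}) is the
classical sum rule for the momentum operator that Bethe used for the Lamb
shift \cite{B47}. Its part transversal to the field is the double commutator
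of \cite{BS00b}. It is noted there that discreteness of the ground state can be
dispensed with under the different hypothesis
$\partial_x^2V+\partial_y^2V\leq0$, for which the transversal part suffices.
\end{rem}

For the sequence as a whole we recover the alternative found in \cite{BS00b}.

\begin{cl}[Concave increase or unbounded decrease]\label{alt}
Under the hypotheses of Theorem \ref{main}, either the sequence $E_m$ is
non-decreasing and concave, or $E_m\to-\infty$.
\end{cl}

\begin{proof}
If all $d_m\geq0$, concavity is (\ref{two}). If $d_\ell<0$, then (\ref{master})
gives $d_m<0$ for all $m\geq\ell$, and (\ref{three}) gives
$d_m\leq\ell d_\ell/m$ for these $m$. Hence $\sum_md_m=-\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Off the axis $\Delta V=-4\pi\rho\leq0$. By Lemma \ref{coulomb} in the Appendix,
the technical condition holds and $E_m\to B$. So the first alternative of
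Corollary \ref{alt} occurs. If $\rho(\R^3)<\sigma(\R^3)$, the same lemma shows
that all $E_m$ are discrete eigenvalues. The strict form of (\ref{two}) then
gives $d_m>d_{m+1}\geq0$ for all $m\geq1$.
\end{proof}

\section{Applications and extensions}\label{ext}

\noindent{\bf Bare nuclei on the axis}

\noindent
For the hydrogen atom, and for a one-electron molecule aligned with the field,
$\Delta V$ vanishes off the axis. The strictness clause of the pseudoconcavity
theorem in \cite{BS00b} excludes this case, whereas Theorem \ref{main} covers
it. For every $B>0$ we have $E_0<E_1<\dots<B$, with strictly decreasing gaps.

\bigskip
\noindent{\bf An explicit remainder}

\noindent
The last term in (\ref{limit}) can be bounded below by the kinetic energy along
the field. This gives strictness also for an eigenvalue at the edge of the
essential spectrum. The argument is the usual Schwarz inequality between
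dipole sum rules, with a cutoff.

\begin{proposition}[Quantitative strictness]
Under the hypotheses of Theorem \ref{main}, let $m\geq1$, $H_m\psi=E_m\psi$ and
$\|\psi\|=1$. Then, with $t=\|a\psi\|^2\geq m$,
\[
(2t+1)E_m-tE_{m-1}-(t+1)E_{m+1}\geq\frac4B\,\|\partial_z\psi\|^4>0 .
\]
\end{proposition}

\begin{proof}
Let the unit vectors $\varphi_k\in\Dd_m$ tend to $\psi$ in the graph norm, and
put $\delta=\limsup q(K_z\varphi_k)$, which is finite by (\ref{limit}). For
$g(z)=\eps^{-1}\sin\eps z$ we have
\[
(H-E_m)g\varphi_k=g(H-E_m)\varphi_k-2g'\partial_z\varphi_k-g''\varphi_k .
\]
An integration by parts shows that $q(g\varphi_k)\to\|g'\psi\|^2\leq1$. The form
$q$ is non-negative on $\Dd_m$. Its Schwarz inequality, applied to
$\partial_z\varphi_k$ and $g\varphi_k$, yields in the limit
\[
\big|\langle\partial_z\psi|\,2g'\partial_z\psi+g''\psi\rangle\big|^2\leq\delta .
\]
As $\eps\to0$ the left side tends to $4\|\partial_z\psi\|^4$. Insert this into
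(\ref{limit}).
\end{proof}

\section*{Appendix}

The following facts on Coulomb potentials were used only for Theorem
\ref{finite}. The trial functions are of the kind indicated in \cite{BS00b}.

\begin{lem}[Coulomb potentials]\label{coulomb}
Let $V=\mu*|\x|^{-1}$, with $\mu$ a finite, axially symmetric, signed Borel
measure. Then $V$ satisfies the technical condition, and $E_m\to B$. If
$\mu(\R^3)<0$, every $E_m$ with $m\geq0$ is a discrete eigenvalue of $H_m$.
\end{lem}

\begin{proof}
Cutting the kernel $|\x|^{-1}$ at a large radius splits $V$ into a function in
$\Ll^2$ and a uniformly small one. So $V$ is compact relative to $-\Delta$. A
multiplication operator with this property is also compact relative to $H_B$
(\cite{AHS78a}, Thm.~2.6), and this implies (\ref{rel}). For $m\geq0$ the
spectrum of $H_B$ in $\Hh_m$ is $[B,\infty)$. By Weyl's theorem this is also the
essential spectrum of $H_m$.

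The projections $P_m$ onto $\Hh_m$ tend strongly to zero, so
$\eps_m=\|VH_B^{-1}P_m\|\to0$ by compactness. Operator monotonicity of the square
root gives $|V|\leq\eps_mH_B$ on $\Hh_m$. Hence $|E_m-B|\leq\eps_mB$ for large
$m$.

It remains to show that $E_m<B$ if $\mu(\R^3)<0$. Let $\Phi_m$ be the multiple
of $(x+iy)^me^{-B\rperp^2/4}$ that is normalized in $\Ll^2(\R^2)$. The unit
vector $\Phi_m\sqrt\eps\,e^{-\eps|z|}$ has the energy
\[
B+\eps^2+\eps\iint|\Phi_m|^2I_\eps\,dx\,dy\,d\mu(\x'),\qquad
I_\eps=\int_\R\frac{e^{-2\eps|z|}\,dz}{\sqrt{s^2+(z-z')^2}},
\]
where $s$ is the distance from $(x,y)$ to $(x',y')$. For fixed $s>0$ and $z'$,
the ratio $I_\eps/\ln(1/\eps)$ tends to $2$ as $\eps\to0$. Splitting the integral
at $|z-z'|=1/\eps$ gives, for $\eps<1$,
\[
0\leq I_\eps\leq2\ln(1/\eps)+2\ln(1+2/s)+1 .
\]
Since $|\Phi_m|^2$ is bounded and integrable,
$\int|\Phi_m|^2\ln(1+2/s)\,dx\,dy$ is bounded uniformly in $\x'$. By dominated
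convergence the energy equals $B+\big(2\mu(\R^3)+o(1)\big)\eps\ln(1/\eps)$, which
is less than $B$ for small $\eps$.
\end{proof}

\end{document}
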